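\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}

\title{Decidability of henselian fields with sections and differentially algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[subsection]
\newtheorem{thm}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[fact]{Remark}
\newtheorem{dfn}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{question}[fact]{Question}
\numberwithin{equation}{section}

\newcommand\RV{\mathrm{RV}}
\DeclareMathOperator\rv{rv}
\DeclareMathOperator\sn{sn}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\diag{diag}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
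\newcommand\F{\mathbb F}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\bP{\mathbf P}
\newcommand\bM{\mathbf M}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}
We extend the decidability half of the Ax-Kochen-Ershov theorem to analytic structures. If $k$ is a decidable field of characteristic $0$ and $\Gamma$ a decidable ordered abelian group, then $k((t^\Gamma))$ remains decidable when arbitrary differentially algebraic power series over $\Q$, in any number of variables, are added to the language. No transcendence statement is assumed or used. The main tool is a section of $\RV$, as in Pig\'e's work on motivic integration; it reduces the whole theory to identities between formal power series. We deduce that the first-order theory of differentially algebraic real analytic germs is decidable, and we obtain an algorithmic form of van den Dries' analytic Ax-Kochen principle.
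\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In 1965, Ax and Kochen \cite{AK} and Ershov \cite{Ers} showed that the theory of a henselian valued field of residue characteristic $0$ is determined by the theories of its residue field and of its value group. Their theorem has two kinds of consequences. It allows one to transfer sentences, for instance between $\Q_p$ and $\F_p((t))$ for large $p$. It also provides algorithms: the fields $\C((t))$ and $\R((t))$ are decidable, and, by work of Ax \cite{Ax}, so is the set of sentences true in almost all $\Q_p$.

Transfer has long been extended to analytic functions. Building on the elimination theorem of Denef and van den Dries \cite{DD}, van den Dries \cite{Dri92} proved an Ax-Kochen-Ershov theorem for restricted power series. Cluckers and Lipshitz \cite{CL} developed a general theory of fields with analytic structure, and Bhardwaj and van den Dries \cite{BD} added lifts of the residue field and of the value group. None of these results gives an algorithm. Even if one is interested in a single series, the axioms involve all the series obtained from it by Weierstrass division, and all the identities between them. This leaves the following problem: \emph{which transcendental power series can be added to $\C((t))$ without losing decidability?} We know of no published result in this direction.

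For local fields, the corresponding problem is tied to transcendence theory. Macintyre and Wilkie \cite{MW} proved that the real exponential field is decidable under Schanuel's conjecture (see also the recent work of Berarducci and Gallinaro \cite{BG}), and Mariaule \cite{Mar} obtained a $p$-adic analogue under the $p$-adic conjecture. For formal power series there are unconditional algorithms: Denef and Lipshitz \cite{DL84} decide whether a system of algebraic ordinary differential equations has a solution, and van der Hoeven \cite{Hoe1,Hoe2} gives zero tests and an effective Weierstrass division for differentially algebraic series. These algorithms do not treat alternations of quantifiers.

\subsection{Decidability in Hahn fields with a section}

We write $\cO$ for the valuation ring of a valued field and $\cM$ for its maximal ideal. Let $Z=(Z_1,\dots,Z_m)$ and $X=(X_1,\dots,X_n)$. If $k$ has characteristic $0$, a series $f\in\Q[Z][[X]]$ defines a function $\cO^m\times\cM^n\to\cO$ on the Hahn field $k((t^\Gamma))$, which we extend by zero. We say that $f$ is \emph{differentially algebraic} if its partial derivatives of all orders, in all the variables, generate a field of finite transcendence degree over $\Q$. Here are some examples the reader may keep in mind:
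\begin{enumerate}
\item the hypergeometric series with rational parameters, in one or several variables, including divergent ones such as $\sum n!X^n$;
\item the power series solutions over $\Q$ of nonlinear equations, such as those of Painlev\'e;
\item the Eisenstein series, and the theta series $\sum_{n\in\Z}X_1^{n(n+1)/2}X_2^{n(n-1)/2}$;
\item the series $\sum_{d\geq1}\sum_{e\mid d}e(u^e+u^{-e}-2)q^d\in\Z[u+u^{-1}][[q]]$ occurring in Tate's uniformisation, whose model theory is studied in \cite{EV}.
\end{enumerate}

Our main result, proved in Section \ref{ssec_hahn}, treats all of these at once.

\begin{thmintro}\label{thm_A}
Let $k$ be a field of characteristic $0$, let $\Gamma$ be an ordered abelian group, and let $\cF$ be a finite set of differentially algebraic series, each lying in some ring $\Q[Z][[X]]$. The theory of the valued field $k((t^\Gamma))$, expanded by the functions in $\cF$ and by predicates for $k$ and $t^\Gamma$, is decidable if and only if the theories of $k$ and $\Gamma$ are decidable.
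\end{thmintro}

The two predicates amount to a section $\sn$ of the leading term map $\rv:K^\times\to\RV^\times=K^\times/(1+\cM)$. We need this section even to decide sentences in which it does not occur, and the idea of using it comes from Pig\'e \cite{Pig}. Extending work of Yin \cite{Yin}, he adds a section of $\RV$ in order to turn motivic integration into an isomorphism. He controls the expanded structure by cutting definable sets into pieces indexed by the section (his $\RV$-partitions), and by extending embeddings first to the section and only then to the rest of the field.

We use both devices. The partition is the one obtained by writing an element of $\cO$ as $c+b$, with $c$ in the image of the section and $b\in\cM$. On each piece, our functions are given by \emph{formal} power series in elements of $\cM$. More importantly, the ratios produced by the elimination procedure of \cite{DD} can be decomposed in the same way. So we never have to divide with respect to a variable ranging over $\cO$, or to make effective the Noetherian property of separated power series required in \cite{CL}. In exchange, our series depend on constants $c$. We will see that it is enough to consider generic points of prime ideals for these, so that a single zero test makes all the axioms enumerable.

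\subsection{Real germs and local fields}

Theorem \ref{thm_A} has consequences for fields which carry no section. The first one is a local form of Tarski's decision problem.

\begin{thmintro}\label{thm_B}
Let $\cF$ be a finite set of convergent differentially algebraic series in $\Q[[X_1,\dots,X_n]]$. For small $\varepsilon>0$, let $\R_\varepsilon$ be the ordered real field expanded by their restrictions to $[-\varepsilon,\varepsilon]^n$, extended by zero. There is an algorithm which decides, given a formula $\varphi(x)$, whether $\R_\varepsilon\models\varphi(\varepsilon)$ for all sufficiently small $\varepsilon>0$.
\end{thmintro}

For instance, one can decide whether such a function has a local minimum at the origin, or whether a quotient of two of them has a limit there, with no assumption on their zero sets.

Series with integer coefficients also define functions on $\Q_p$ and $\F_p((t))$. We view these fields as valued fields expanded by those functions, by a constant for the uniformiser $p$ or $t$, and by a predicate for its powers.

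\begin{thmintro}\label{thm_C}
Let $\cF$ be a finite set of differentially algebraic series, each lying in some ring $\Z[Z][[X]]$. Given a sentence $\varphi$, one can compute a sentence $\psi$ of the language of rings such that, for all but finitely many primes $p$,
\[\Q_p\models\varphi\iff\F_p\models\psi\iff\F_p((t))\models\varphi\,.\]
In particular, the set of sentences true in almost all $\Q_p$ is decidable.
\end{thmintro}

Transfer statements of this kind go back to \cite{Dri92}; the new point is the algorithm. We make no claim about a fixed prime $p$ or a fixed $\varepsilon$, where one would have to decide relations between special values of the functions.

\subsection{Structure of the article}

Section \ref{sec_axioms} attaches a theory $\cT$ to an arbitrary finite set of series, and shows that it is complete relative to the residue field and the value group (Corollary \ref{cor_ake}). The closest earlier result is the main theorem of \cite{BD}, which concerns full rings of restricted power series; we need much smaller rings, and explicit axioms. Section \ref{sec_enum} only uses the definitions of Section \ref{sec_axioms}. It proves that $\cT$ is recursively enumerable when the series are differentially algebraic (Theorem \ref{thm_enum}). This rests on a zero test close to those of van der Hoeven. We claim no priority for the existence of such a test, but give a full proof, by another method, of the version with parameters that we need. The three theorems above are deduced in Section \ref{sec_examples}. The appendix contains the required facts on differential equations.

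\section{Axiomatic approach for analytic fields with a section}\label{sec_axioms}

In this section, $\cF$ is any finite set of series, each lying in some ring $\Q[Z][[X]]$. Valuations are written multiplicatively, and may be trivial. We use the following classical results, for which we refer to \cite{Kap,Dri14}.

Let $A$ be a henselian valued field of residue characteristic $0$. Its residue field lifts to a subfield of $\cO_A$. The degree of a finite extension of $A$ is the product of its ramification index and its residue degree. Finally, an element $a\notin A$ of an immediate extension is a pseudolimit of a pseudo-Cauchy sequence in $A$ of transcendental type; if $a'$ is any other pseudolimit, then $a\mapsto a'$ defines an isomorphism of valued fields $A(a)\to A(a')$ over $A$.

\subsection{Definitions and axiomatic framework}

Let $R$ be a ring. A series $g\in R[[X,Y]]$, with $Y$ a single variable, is \emph{regular of order $d$} if $g(0,Y)\equiv cY^d \bmod Y^{d+1}$ for some $c\in R^\times$. It is \emph{normalised} if $c=1$. Every $f\in R[[X,Y]]$ is then uniquely of the form $qg+\sum_{i<d}r_iY^i$, with $r_i\in R[[X]]$. In the normalised case,
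\begin{equation}\label{eq_div}
q=\sum_{j\geq0}(-\pi\mu)^j\pi f\,,
\end{equation}
where $\mu$ is multiplication by $g-Y^d$ and $\pi(\sum a_iY^i)=\sum_{i\geq d}a_iY^{i-d}$. Indeed, $\pi\mu$ increases the order if $Y$ has weight $1$ and the $X_i$ have weight $d+1$. So division by a normalised series is effective, introduces no denominators, and commutes with ring morphisms $R\to R'$.

For $f\in\cF$, set $f^\sharp=f(z+X',X)\in\Q[z][[X',X]]$.

\begin{dfn}\label{def_W}
Let $(\cW_{m,n})$ be the smallest family of subrings $\cW_{m,n}\subset\Q[z_1,\dots,z_m][[X_1,\dots,X_n]]$ such that:
\begin{enumerate}
\item the family contains all polynomials, and the series $f^\sharp$ for $f\in\cF$;
\item\label{item_subst} if $\tau\in\cW_{m,n}$, if $p$ is an $m$-tuple of polynomials in $\Q[z_1,\dots,z_{m'}]$, and if $\sigma_1,\dots,\sigma_n\in\cW_{m',n'}$ have no constant term, then $\tau(p;\sigma)\in\cW_{m',n'}$;
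\item if $\tau,\sigma\in\cW_{m,n+1}$ and $\sigma$ is normalised in the last variable, then the series $q,r_i$ obtained by dividing $\tau$ by $\sigma$ belong to the family.
\end{enumerate}
A \emph{code} is a finite construction of an element of $\cW_{m,n}$ by these rules and the ring operations. We denote a code and its series by the same letter.

For a field $k$ of characteristic $0$, let $W_n(k)\subset k[[X_1,\dots,X_n]]$ be the set of specialisations $\tau_c$, for $\tau\in\cW_{m,n}$, $c\in k^m$ and $m\geq0$. We write $W(k)$ when $n$ need not be specified.
\end{dfn}

The next lemma says that these rings form a Weierstrass system, a notion due to Denef and Lipshitz \cite{DL80}.

\begin{lem}\label{lem_W}
The $W_n(k)$ are $k$-algebras, stable under substitution of series without constant term and under division by regular series. Each of them is a Noetherian local ring with maximal ideal $(X)$ and completion $k[[X]]$. In particular, $Ik[[X]]\cap W_n(k)=I$ for every ideal $I$ of $W_n(k)$.
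\end{lem}
\begin{proof}
Finitely many series can be written with the same tuple $c$, so we have $k$-algebras. If $\sigma_c$ has no constant term, subtracting the constant term of $\sigma$ does not change $\sigma_c$. If $\sigma_c$ is normalised of order $d$, replacing the terms of degree at most $d$ in $\sigma(z;0,Y)$ by $Y^d$ does not change it either. This gives both stability properties.

Division in order $0$ inverts the series with nonzero constant term. Dividing successively by the variables, we write any $f$ as $f(0)+\sum X_if_i$ with $f_i\in W_n(k)$. Hence the ring is local, and its quotient by $(X)^N$ is $k[X]/(X)^N$. After a linear change of variables, a nonzero ideal contains a regular series $g$, and $W_n(k)/(g)$ is finite over $W_{n-1}(k)$. So the rings are Noetherian by induction. The last assertion follows from faithful flatness of the completion.
\end{proof}

As usual, dividing $Y^d$ by $g$ gives Weierstrass preparation: a regular $g\in W_{n+1}(k)$ is the product of a unit and a monic polynomial over $W_n(k)$ whose other coefficients have no constant term.

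\begin{dfn}\label{def_T}
Let $\cL$ be the language of rings, with predicates $\cO,C,G$ and a function symbol for each code. The theory $\cT$ consists of the following axioms.
\begin{enumerate}
\item[(T1)] The structure is a field with valuation ring $\cO$. The set $C\subset\cO$ is a subfield of characteristic $0$ mapping onto the residue field, and $G$ is a multiplicative subgroup mapping isomorphically onto the value group.
\item[(T2)] A code $\tau\in\cW_{m,n}$ defines a function on $C^m\times\cM^n$, extended by zero. Its value at $(c,x)$ is congruent to $\tau_c(0)$ modulo $\cM$. Polynomials have their usual values. A code obtained by a ring operation, or by rule (\ref{item_subst}), defines the corresponding combination, or composition, of functions.
\item[(T3)] For each code $\tau\in\cW_{m,n}$ and each prime ideal $\fq\subset\Q[z]$ containing all the coefficients of $\tau$, we have $\tau(c,x)=0$ whenever $c\in C^m$ is a zero of $\fq$ and $x\in\cM^n$.
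\end{enumerate}
\end{dfn}

From now on, ``model'' means model of $\cT$. We view $C$ as a pure field and $G$ as a pure ordered group. By (T1), each $x\neq0$ lies in $cg(1+\cM)$ for a unique pair $(c,g)\in C^\times\times G$, and $\sn(\rv x)=cg$ is a section of $\rv$.

\begin{lem}\label{lem_eval}
Let $K$ be a model, $f\in W_n(C)$ and $x\in\cM^n$. The element $f(x)=\tau(c,x)$ does not depend on the choice of $\tau,c$ with $\tau_c=f$. Evaluation at $x$ is a morphism of $C$-algebras, is compatible with substitution, and satisfies $f(x)\equiv f(0)\bmod\cM$.
\end{lem}
\begin{proof}
If $\tau_c=\sigma_{c'}$, apply (T3) to $\tau(z;X)-\sigma(z';X)$ and to the ideal of relations of $(c,c')$ over $\Q$. The rest follows from (T2) and the proof of Lemma \ref{lem_W}.
\end{proof}

For a subfield $F\subset K$, put $C_F=C\cap F$ and $G_F=G\cap F$. Say that $F$ is \emph{split} if it satisfies (T1) with these sets. An embedding of split fields is an embedding of valued fields respecting $C$ and $G$. The submodels of $K$ are the split subfields $A$ such that $f(b)\in A$ for all $f\in W(C_A)$ and all tuples $b$ in $\cM_A$.

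\subsection{Preparation in one variable}

The following argument is that of Denef and van den Dries \cite{DD}. The section is what keeps all the variables in $\cM$.

\begin{lem}\label{lem_prep}
Let $A$ be a model, $f\in W_{n+1}(C_A)$ and $b\in\cM_A^n$. There are a polynomial $P\in A[Y]$, a tuple $b'$ in $\cM_A$ and a series $w\in W(C_A)$ without constant term such that
\[f(b,y)=P(y)\bigl(1+w(b',y)\bigr)\]
for every model $K\supset A$ and every $y\in\cM_K$.
\end{lem}
\begin{proof}
Write $f=\sum f_j(X)Y^j$. The $f_j$ lie in $W_n(C_A)$, so for some $d$ they all belong to the ideal $(f_0,\dots,f_{d-1})$. By the last assertion of Lemma \ref{lem_W}, there are $g_j\in W_{n+1}(C_A)$ with
\[f=\sum_{j<d}f_j(X)\bigl(Y^j+Y^dg_j(X,Y)\bigr)\,.\]
If all the $f_j(b)$ vanish, take $P=0$. Otherwise, let $i<d$ be the least index for which $|f_i(b)|$ is maximal, and write $f_j(b)/f_i(b)=c_j+b''_j$ with $c_j\in C_A$ and $b''_j\in\cM_A$. Then $f(b,y)=f_i(b)\,g(b,b'',y)$, where
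\[g=\sum_{j<d}(c_j+X''_j)\bigl(Y^j+Y^dg_j(X,Y)\bigr)\,.\]
Since $c_j=0$ for $j<i$ and $c_i=1$, this series is regular of order $i$. Apply Weierstrass preparation to it, and move the constant term of the unit into the polynomial.
\end{proof}

\subsection{Extending embeddings}

Let $K_1,K_2$ be models, let $F\subset K_1$ be a split subfield, and let $\iota:F\to K_2$ be an embedding of split fields. We identify $F$ with the graph of $\iota$, a subring of $K_1\times K_2$. Series in $W(C_F)$ are evaluated coordinatewise in this product, their coefficients being transported by $\iota$ in the second coordinate. Set
\[\cS=\{f(y):n\geq0,\ f\in W_n(C_F),\ y\in\cM_F^n\}\subset K_1\times K_2\,,\]
and let $\cS^0$ be the subset obtained from series without constant term.

Then $\cS=C_F\oplus\cS^0$ is a ring containing $\cO_F$. It is stable under evaluating series of $W(C_F)$ at tuples from $\cS^0$. In particular it is local, with maximal ideal $\cS^0$. It is also henselian. Indeed, consider a polynomial $\sum(c_i+s_i)Y^i$ with $c_i\in C_F$, $s_i\in\cS^0$ and $c_0=0\neq c_1$. The series $\sum(c_i+X_i)Y^i$ is a unit times $Y-w(X)$, with $w(0)=0$, so $w(s)$ is a root in $\cS^0$. Taking $K_1=K_2=F$ and $\iota$ the identity, we see that every model is henselian.

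\begin{dfn}
An element of $K_1\times K_2$ is \emph{prepared} if it is zero or belongs to $F^\times(1+\cS^0)$.
\end{dfn}

\begin{lem}\label{lem_criterion}
Assume that every element of $\cS$ is prepared. Then the submodel of $K_1$ generated by $F$ is an immediate extension of $F$, and $\iota$ extends to an $\cL$-embedding of this submodel into $K_2$.
\end{lem}
\begin{proof}
The set $B=\{ps:p\in F,s\in\cS\}$ is a ring, because $\cO_F\subset\cS$. Its elements are prepared, so it is a field. Hence it is the graph of a field isomorphism $B_1\to B_2$ extending $\iota$. For $s\in\cS^0$, the elements $p(1+s)$ and $p$ have the same leading term in both coordinates. So $B_1$ and $B_2$ are immediate over $F$ and $\iota F$, and the isomorphism is one of split fields. If $p(1+s)$ has valuation less than $1$, then $p\in\cM_F$, and this element lies in $\cS^0$. Thus $B$ is stable under evaluation of $W(C_F)$, which means that $B_1,B_2$ are submodels and that the isomorphism respects the function symbols. Clearly $B_1$ is generated by $F$.
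\end{proof}

We check this criterion in two cases. In both, $A\subset F$ is a submodel of $K_1$ on which $\iota$ is an $\cL$-embedding.

\begin{prop}\label{prop_simple}
If $F=A(a)$ for a single element $a$, and $C_F=C_A$, then every element of $\cS$ is prepared.
\end{prop}
\begin{proof}
We first reduce to one variable. Consider finitely many elements $f(b,y)$, with $f\in W(C_A)$, $b$ a tuple in $\cM_A$ and $y\in\cM_F^n$. If $n\geq2$, then $H(y_{n-1},y_n)=0$ for some polynomial $H$ over $\cO_A$ with nonzero reduction $\overline H$. Replacing $y_{n-1}$ by $y_{n-1}-\lambda y_n$ for a suitable $\lambda\in\Q$, we may assume that $\overline H(0,Y)\neq0$. Decompose the coefficients of $H$ in $C_A+\cM_A$, and append their second components to $b$. Then $H$ comes from a series which is regular in its last variable and vanishes at $(b,y)$. Dividing by it, we write each $f(b,y)$ as a polynomial in $y_n$, with coefficients of the form $r(b,y_1,\dots,y_{n-1})$.

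By induction, a given $s\in\cS$ is therefore an $F$-linear combination of elements of the ring
\[\cS_u=\{f(b,u):f\in W(C_A),\ b\text{ a tuple in }\cM_A\}\]
for some $u\in\cM_F$. If $u\in A$, then $s\in F$ and we are done. Otherwise, $F$ is finite over $F_0=A(u)$.

Since $\cO_A[u]\subset\cS_u$, the set $E=\{ps':p\in F_0,s'\in\cS_u\}$ is a ring. By Lemma \ref{lem_prep}, applied in both coordinates, each of its nonzero elements is of the form $p(1+w)$, with $p\in F_0^\times$ and $w\in\cS_u\cap\cS^0$. So $E$ is a field. Moreover, $E\cap\cS$ is a valuation ring of $E$, with maximal ideal $E\cap\cS^0$, for which $E$ is an immediate extension of $F_0$.

As $\cS$ is henselian, the local inclusions of $\cO_{F_0}$, $\cO_E$ and $\cO_F$ into $\cS$ extend uniquely to their henselisations. We may thus view $F_0^h$, $E^h$ and $F^h$ as subfields of $K_1\times K_2$, the first being contained in the other two, and their maximal ideals lying in $\cS^0$. In particular, $(E^h)^\times\subset F_0^\times(1+\cS^0)$.

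Choose $p_1,\dots,p_e\in F^\times$ whose valuations represent $|F^\times|/|F_0^\times|$. The residue extension is trivial, so they form a basis of $F^h$ over $F_0^h$. Hence $s=\sum e_ip_i$ with $e_i\in E^h$. The nonzero terms of this sum are prepared, and have pairwise distinct valuations. Factoring out the largest one shows that $s$ is prepared.
\end{proof}

Now let $C'$ be a field with $C_A\subset C'\subset C$. Let $c_1,\dots,c_r\in C'$ be linearly independent over $C_A$, let $a_1,\dots,a_r\in A$ be not all zero, and let $a$ be one of them with maximal valuation. Then
\begin{equation}\label{eq_residue}
\sum a_jc_j=a\sum(\gamma_j+b_j)c_j\,,\qquad\gamma_j\in C_A\,,\quad b_j\in\cM_A\,,\quad\sum\gamma_jc_j\neq0\,.
\end{equation}
So $A$ and $C'$ are linearly disjoint over $C_A$, the valuation of such a sum is $|a|$, and $A(C')$ is split, with section $(C',G_A)$.

\begin{prop}\label{prop_residue}
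If $F=A(C')$, and $C_A$ is existentially closed in $C'$, then every element of $\cS$ is prepared.
\end{prop}
\begin{proof}
By \eqref{eq_residue}, a nonzero element of $\cM_F$ is of the form $a\,w(b)$, where $a\in\cM_A$, $b$ is a tuple in $\cM_A$, and $w$ is a unit of $W(C')$. So any element of $\cS$ can be written $f(b)$, with $f\in W_n(C')$ and $b\in\cM_A^n$. Write $f=\tau_c$ with $c$ in $C'$, and let $V$ be the Zariski closure of $c$ over $C_A$. Let $J\subset W_n(C_A)$ be the ideal generated by the $\tau_{c'}$ for $c'\in V(C_A)$. We claim that, for every ideal $I\subset W_n(C_A)$,
\begin{equation}\label{eq_content}
f\in IC'[[X]]\iff J\subset I\,.
\end{equation}
Indeed, for a field $k\supset C_A$, membership in $Ik[[X]]$ can be tested modulo the powers of $(X)$, by Krull's intersection theorem. It is thus expressed by linear equations over $C_A$, independent of $k$, each involving finitely many coefficients. Applied to $\tau$, these become polynomials in $C_A[z]$. By existential closedness, such a polynomial vanishes at $c$ if and only if it vanishes on $V(C_A)$. The claim follows, using Lemma \ref{lem_W}.

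Let $h_1,\dots,h_r$ be a minimal system of generators of $J$. By \eqref{eq_content} and Lemma \ref{lem_W}, we have $f=\sum h_ju_j$ with $u_j\in W_n(C')$. The constants $u_j(0)$ are linearly independent over $C_A$. Otherwise, after a $C_A$-linear change of generators, $u_1(0)=0$. Then \eqref{eq_content} gives $J\subset(X)h_1+(h_2,\dots,h_r)$, which contradicts minimality by Nakayama's lemma.

Finally, $f(b)=\sum h_j(b)u_j(b)$ with $h_j(b)\in A$. If the $h_j(b)$ are not all zero, let $a$ be one with maximal valuation. Then $a^{-1}f(b)$ lies in $\cS$, and its residue is a nontrivial $C_A$-linear combination of the $u_j(0)$. So it is a unit of $\cS$, and $f(b)$ is prepared.
\end{proof}

\subsection{The Ax-Kochen-Ershov principle}

The next theorem is an analytic counterpart of the embedding result in \cite{Pig}, Section 3.1, and its proof follows the same order. We write $C_i,G_i$ for the section of $K_i$.

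\begin{thm}\label{thm_embedding}
Let $K_1,K_2$ be models, and let $A\subset K_1$ be a submodel with $C_A\prec C_1$. Let $\iota:A\to K_2$ be an $\cL$-embedding which induces partial elementary maps from $C_1$ to $C_2$ and from $G_1$ to $G_2$. Then $\iota$ is a partial elementary map from $K_1$ to $K_2$.
\end{thm}
\begin{proof}
The language is countable, so we may assume that $A$ is countable and that the $K_i$ are $\aleph_1$-saturated. The hypotheses also hold for $\iota^{-1}$. By back-and-forth, it is enough to extend $\iota$, preserving the hypotheses, to any countable $B\prec K_1$ containing $A$. By saturation, the maps induced by $\iota$ extend to elementary embeddings $\rho_C:C_B\to C_2$ and $\rho_G:G_B\to G_2$.

By \eqref{eq_residue}, the maps $\iota$ and $\rho_C$ define an embedding of split fields on $A(C_B)$. Since $C_A\prec C_B$, Proposition \ref{prop_residue} and Lemma \ref{lem_criterion} extend it to a submodel of $B$, without enlarging $G_A$. Using Zorn's lemma, we now replace $\iota:A\to K_2$ by a maximal $\cL$-embedding of a submodel of $B$ which extends this one and agrees with $\rho_G$ on $G_A$. In particular, $C_A=C_B$.

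Suppose that $g\in G_B\setminus G_A$, and let $e$ be its order modulo $G_A$. The powers $g^i$, for $0\leq i<e$ (or $i\in\Z$ if $e$ is infinite), have distinct valuations modulo $|A^\times|$. So they form a basis of $A[g,g^{-1}]$, and the leading term of a nonzero sum $\sum a_ig^i$ is that of its largest summand. The same holds for $\rho_G(g)$ over $\iota A$. Hence $g\mapsto\rho_G(g)$ extends $\iota$ to an embedding of split fields on $A(g)$, whose section is $(C_A,G_Ag^\Z)$. Proposition \ref{prop_simple} and Lemma \ref{lem_criterion} contradict maximality.

Thus $B$ is immediate over $A$. Suppose that $a\in B\setminus A$. As $A$ is henselian, $a$ is a pseudolimit of a sequence in $A$ of transcendental type. By saturation, the image of this sequence has a pseudolimit $a'\in K_2$, and $a\mapsto a'$ extends $\iota$ to the valued field $A(a)$. This field is immediate over $A$, so we have an embedding of split fields. We get the same contradiction. Hence $A=B$.
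\end{proof}

\begin{cor}\label{cor_ake}
Two models $K_1,K_2$ with $C_1\equiv C_2$ and $G_1\equiv G_2$ are elementarily equivalent.
\end{cor}
\begin{proof}
We may assume that $K_2$ is $\aleph_1$-saturated. Let $A\prec C_1$ be countable, and let $\iota:A\to C_2$ be elementary. The trivially valued field $A$ is a submodel of $K_1$, on which each series evaluates to its constant term. So Theorem \ref{thm_embedding} applies.
\end{proof}

\section{Enumerating the axioms}\label{sec_enum}

We now assume that the series in $\cF$ are differentially algebraic. Their coefficients are then computable (Corollary \ref{cor_computable}). So the set of codes is decidable, and so are the axioms (T1) and (T2). To enumerate (T3), we translate identities between series into existential sentences about Puiseux series, which we then show how to verify.

\subsection{Presented series and existential formulas}

Let $\Omega$ be the algebraic closure of $\Q(T_1,T_2,\dots)$, with its usual computable presentation. One can compute the ideal of relations over $\Q$ of a tuple in $\Omega$, and the integer roots of a nonzero polynomial over $\Omega$. Let $\bP=\bigcup_e\Omega((t^{1/e}))$ be the field of Puiseux series, which is algebraically closed, and let $\bM$ be the maximal ideal of its valuation ring. A \emph{computable} Laurent series is given by a lower bound for its order and a program for its coefficients.

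\begin{dfn}
A \emph{presentation} of a tuple $F\in\Omega[[X]]^r$ consists of a program for its coefficients, and of polynomials $h,P_{ij}$ over $\Omega$ such that
\begin{equation}\label{eq_presentation}
h(X,F)\,\partial_jF_i=P_{ij}(X,F)\quad\text{for all }i,j\,,\qquad h(X,F)\neq0\,.
\end{equation}
A \emph{presented series} is a member of a tuple given with a presentation.
\end{dfn}

Presented tuples can be concatenated, by multiplying their polynomials $h$. Their variables can be renamed, and dummy variables can be added.

\begin{lem}\label{lem_presentation}
A differentially algebraic $f\in\Q[Z][[X]]$ belongs to a finite tuple of its partial derivatives which satisfies a system \eqref{eq_presentation} over $\Q$ in the variables $(Z,X)$.
\end{lem}
\begin{proof}
Choose a finite set $F^0$ of derivatives, containing $f$, such that all derivatives are algebraic over $\Q(Z,X,F^0)$. Let $F$ consist of $F^0$ and its first derivatives. Differentiating the minimal equation of each $F_i$ over $\Q(Z,X,F^0)$ shows that the field $\Q(Z,X,F)$ is stable under the derivations. Now clear denominators.
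\end{proof}

For $\omega\in\Omega^m$, the substitution $Z\mapsto\omega+X'$ is injective on $\Q[Z][[X]]$. So Lemma \ref{lem_presentation} and Corollary \ref{cor_computable} provide a presentation of $f^\sharp_\omega$ for each $f\in\cF$, computably in $\omega$.

\begin{dfn}
An \emph{existential formula} over $\bP$ is one built by $\wedge$, $\vee$ and $\exists$ from polynomial equations and inequations over $\Omega[t]$, and from conditions ``$x\in\bM^n$ and $y=\partial^\alpha f(x)$'', where $f$ is a presented series.
\end{dfn}

The next result follows van den Dries' treatment of Weierstrass division in \cite{Dri88}.

\begin{prop}\label{prop_definable}
Given a code $\tau\in\cW_{m,n}$, a tuple $\omega\in\Omega^m$ and a multi-index $\alpha$, one can compute an existential formula defining the graph of $\partial^\alpha\tau_\omega$ on $\bM^n$.
\end{prop}
\begin{proof}
We argue by induction on the code, for all $\omega$ and $\alpha$ at once. The generators have just been dealt with. Ring operations and substitutions are handled by the Leibniz rule and the chain rule. It remains to treat a division $f=qg+r$ in $\Omega[[X,Y]]$, where $g$ is regular of order $d$ and $r$ is a polynomial of degree less than $d$ in $Y$.

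We first define the coefficients of $r$ and all the $\partial_Y^jq$, using only formulas for the $\partial_Y^jf$ and $\partial_Y^jg$. Fix a tuple $x$ in $\bM$. By Weierstrass preparation, $g(x,Y)$ has exactly $d$ zeros in $\bM$, counted with multiplicity; the multiplicity of $y$ is the least $j$ with $\partial_Y^jg(x,y)\neq0$. Hence $r(x,Y)$ is the unique polynomial $R$ of degree less than $d$ with the following property: there are a partition $d=d_1+\dots+d_l$ and distinct $y_1,\dots,y_l\in\bM$ such that
\[\partial_Y^jg(x,y_i)=0\quad\text{and}\quad R^{(j)}(y_i)=\partial_Y^jf(x,y_i)\qquad(1\leq i\leq l,\ 0\leq j<d_i)\,.\]
This is an existential formula. Next, if $y\in\bM$ has multiplicity $e\in\{0,\dots,d\}$, then at $(x,y)$ we have
\[\partial_Y^{e+j}(f-r)=\sum_{i\leq j}\binom{e+j}{i}\,\partial_Y^iq\;\partial_Y^{e+j-i}g\,.\]
Since $\partial_Y^eg(x,y)\neq0$, these equations determine the $\partial_Y^jq(x,y)$ successively. We take the disjunction over $e$.

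Finally, for a multi-index $\alpha$ in the variables $X$,
\[\partial^\alpha f-\sum_{\beta<\alpha}\binom\alpha\beta\,\partial^\beta q\;\partial^{\alpha-\beta}g=(\partial^\alpha q)\,g+\partial^\alpha r\]
is again a division by $g$. By induction on $|\alpha|$, we have formulas for all the $Y$-derivatives of its left-hand side, so the previous paragraph applies.
\end{proof}

\subsection{Regular points}

Our goal here is the following result.

\begin{prop}\label{prop_existential}
The existential sentences true in $\bP$ can be enumerated.
\end{prop}

We split the proof into three lemmas, after a reduction. Give new names, ranging over $\bM$, to the arguments of the presented series. Write every other variable as a quotient of two elements of $\bM$, and clear denominators. Any existential sentence becomes a disjunction of sentences
\begin{equation}\label{eq_system}
\exists x\in\bM^n,\quad E_1(x)=\dots=E_l(x)=0\neq E_0(x)\,,
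\end{equation}
where the $E_i$ are polynomials over $\Omega[t]$ in $X$ and in the derivatives of a single presented tuple $F\in\Omega[[X]]^r$.

For $e\geq1$, put $s=t^{1/e}$. Consider the polynomial ring over $\Omega[s^{\pm1}]$ in $X$ and in symbols $F_{i,\alpha}$ standing for $\partial^\alpha F_i$, with its natural derivations $\partial_1,\dots,\partial_n$. Let $\cA_e$ be its quotient by the differential ideal generated by the equations \eqref{eq_presentation}. The equalities holding in $\cA_e$ can be enumerated. Each $E\in\cA_e$ defines an element of $\Omega[[X]][s^{\pm1}]$, hence a function on $\bM^n$.

\begin{dfn}
A point $a\in\bM^n$ is \emph{regular} if, for some $e$, it has coordinates in $\Omega[[s]]$ and there is $H\in\cA_e^n$ with $H(a)=0$ and $\det\Jac H(a)\neq0$.
\end{dfn}

The first lemma is a variant of Wilkie's desingularisation theorem (\cite{Wil}, Theorem 5.1; see \cite{Mar} for the $p$-adic case).

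\begin{lem}\label{lem_regular}
If \eqref{eq_system} has a solution, then it has a regular one.
\end{lem}
\begin{proof}
Choose a solution $a$, an integer $e$ and $H_1,\dots,H_d\in\cA_e$ vanishing at $a$ with independent gradients, in such a way that $d$ is maximal. We may assume that $a\in\Omega[[s]]^n$. Suppose that $d<n$, and, permuting the variables, that $\Delta=\det(\partial_jH_i)_{i,j\leq d}$ does not vanish at $a$. We apply the implicit function theorem over the complete field $\Omega((s))$. Near $a$, the zero set of the $H_i$ is the graph $V$ of an analytic function of the last $n-d$ coordinates.

For $E\in\cA_e$ and $j>d$, let $D_jE\in\cA_e$ be the Jacobian determinant of $(H_1,\dots,H_d,E)$ with respect to $(X_1,\dots,X_d,X_j)$. On $V$, the operator $D_j$ acts as $\Delta\,\partial/\partial x_j$. By maximality, $E(a)=0$ implies $D_jE(a)=0$. If $E_{|V}$ had finite order $\nu\geq1$ at $a$, then some $(D_jE)_{|V}$ would have order $\nu-1$; iterating gives a contradiction. So every $E$ vanishing at $a$ vanishes on $V$ near $a$.

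Thus all points of $V$ close to $a$ are solutions of \eqref{eq_system}. Choose one, say $a'$, with $\Delta(a')\neq0$ and $a'_n\in\Omega[s]$. Then $H_1,\dots,H_d,X_n-a'_n$ vanish at $a'$ with independent gradients, contradicting maximality.
\end{proof}

\begin{lem}\label{lem_list}
One can enumerate triples $(e,H,a)$, where $a$ is a regular point given by a program and $e,H$ witness its regularity, in such a way that every regular point occurs, with $e$ divisible by any prescribed integer.
\end{lem}
\begin{proof}
Enumerate all $e$, $H\in\cA_e^n$, $a^\circ\in(s\Omega[s])^n$, $\nu\geq1$ and square matrices $M$ over $\Omega[s^{\pm1}]$. The expression $M\cdot H(a^\circ+s^\nu Y)$ is a computable Laurent series in $s$, with coefficients in $\Omega[Y]^n$. We can therefore test whether it has the form $Y+s\Psi(Y)$, with $\Psi\in\Omega[Y][[s]]^n$. If so, iterating $y\mapsto-s\Psi(y)$ computes its unique zero $y\in\Omega[[s]]^n$. Put $a=a^\circ+s^\nu y$. Then $s^\nu M\Jac H(a)$ is the identity modulo $s$. Hence $M$ and $\Jac H(a)$ are invertible, and $H(a)=0$. We output $(e,H,a)$.

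Conversely, let $a$ be regular, with witnesses $e,H$; we may replace $e$ by any multiple. Choose $M_0$ over $\Omega[s^{\pm1}]$ such that $M_0\Jac H(a)$ is the identity modulo $s$. There is an integer $\beta$ such that, for all $\nu\geq1$,
\[H(a+s^\nu Y)\equiv s^\nu\Jac H(a)\,Y\mod s^{2\nu-\beta}\,.\]
For large $\nu$, the test thus succeeds with $M=s^{-\nu}M_0$ and $a^\circ\equiv a\bmod s^{\nu+1}$, and it produces $a$.
\end{proof}

The last lemma is the step for which transcendence conjectures are needed over $\R$ and $\Q_p$. Here we can differentiate with respect to $s$ instead.

\begin{lem}\label{lem_zero}
There is a procedure which, given a triple $(e,H,a)$ from Lemma \ref{lem_list} and $E\in\cA_e$, halts if and only if $E(a)=0$.
\end{lem}
\begin{proof}
Let $\theta=s\,d/ds$, and let $\partial_0$ be the derivation of $\cA_e$ which acts as $\theta$ on $\Omega[s^{\pm1}]$ and kills the other generators. For all $E'\in\cA_e$,
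\[\theta\bigl(E'(a)\bigr)=(\partial_0E')(a)+\sum_j(\partial_jE')(a)\,\theta a_j\,.\]
Put $\Delta=\det\Jac H$. Applying this formula to the $H_i$ and using Cramer's rule, we compute $Q_j\in\cA_e$ with $\Delta(a)\,\theta a_j=Q_j(a)$. So the derivation $D=\Delta\partial_0+\sum Q_j\partial_j$ satisfies
\begin{equation}\label{eq_D}
(DE')(a)=\Delta(a)\,\theta\bigl(E'(a)\bigr)\,.
\end{equation}

The procedure searches for elements $U$, $B_{ij}$ and $E^{(1)}=E,E^{(2)},\dots,E^{(d)}$ of $\cA_e$ such that
\begin{equation}\label{eq_certificate}
U(a)\neq0\,,\qquad U\cdot DE^{(i)}=\sum_jB_{ij}E^{(j)}\quad\text{in }\cA_e\,.
\end{equation}
Such data can be enumerated. For each of them, the computable vector $y=(E^{(i)}(a))_i$ is killed by the operator $(U\Delta)(a)\,\theta-B(a)$. By Corollary \ref{cor_linear}, we can decide whether $y=0$. We halt if this is the case, and then $E(a)=0$.

Conversely, assume that $E$ lies in the prime ideal $\fp=\{E'\in\cA_e:E'(a)=0\}$. By Proposition \ref{prop_fg}, finitely many elements $E^{(i)}\in\fp$ generate the maximal ideal of $(\cA_e)_\fp$, and we may include $E$ among them. By \eqref{eq_D}, we have $D\fp\subset\fp$. Hence \eqref{eq_certificate} holds for suitable $U$ and $B_{ij}$. For these data $y=0$, so the procedure halts.
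\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_existential}]
Run through the triples of Lemma \ref{lem_list} in parallel. For each of them, look for a nonzero coefficient of $E_0(a)$, and apply Lemma \ref{lem_zero} to $E_1,\dots,E_l$. By Lemma \ref{lem_regular}, this succeeds for some triple if and only if \eqref{eq_system} is true.
\end{proof}

\subsection{Identities with parameters}

\begin{thm}\label{thm_enum}
If the series in $\cF$ are differentially algebraic, then $\cT$ is recursively enumerable.
\end{thm}
\begin{proof}
Every prime ideal $\fq\subset\Q[z]$ is the ideal of relations of some $\omega\in\Omega^m$, and can be computed from $\omega$. It contains the coefficients of a code $\tau\in\cW_{m,n}$ if and only if $\tau_\omega=0$. Find $\lambda_1,\dots,\lambda_n\in\Omega$ algebraically independent over $\Q(\omega)$. Then $\tau_\omega=0$ if and only if $\tau_\omega(\lambda_1t,\dots,\lambda_nt)=0$ in $\bP$. By Proposition \ref{prop_definable}, this is expressed by an existential sentence which we can compute. So Proposition \ref{prop_existential} enumerates the axioms (T3).
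\end{proof}

\begin{rmk}
The enumeration is uniform in the systems of Lemma \ref{lem_presentation} and in programs for the coefficients of $\cF$. These may therefore be taken as part of the input in Theorems \ref{thm_A}, \ref{thm_B} and \ref{thm_C}.
\end{rmk}

\section{Examples: Hahn fields, real germs and local fields}\label{sec_examples}

It remains to exhibit models of $\cT$. In each case below, the original functions $f\in\cF$ are recovered by the formula
\begin{equation}\label{eq_recover}
f(a,x)=f^\sharp(c\,;a-c,x)\,,\qquad a\in\cO^m,\ x\in\cM^n\,,
\end{equation}
where $c$ is the unique element of $C^m$ congruent to $a$. So sentences about $\cF$ translate effectively into $\cL$-sentences.

\subsection{Hahn fields}\label{ssec_hahn}

\begin{proof}[Proof of Theorem \ref{thm_A}]
By Neumann's lemma, every series in $k[[X]]$ can be evaluated at tuples from the maximal ideal of $K=k((t^\Gamma))$, compatibly with ring operations and substitution. So $K$ is a model of $\cT$, with $C=k$, $G=t^\Gamma$ and $\tau(c,x)=\tau_c(x)$.

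Add to $\cT$ the theory of $k$, relativised to $C$, and that of $\Gamma$, relativised to $G$. The resulting theory is complete by Corollary \ref{cor_ake}. If $k$ and $\Gamma$ are decidable, it is recursively enumerable by Theorem \ref{thm_enum}, hence decidable. We conclude by \eqref{eq_recover}. The converse is clear, since $k$ and $\Gamma$ are definable in the structure.
\end{proof}

The differential equations cannot be replaced by the assumption that the coefficients are computable.

\begin{example}
Let $f=\sum X^{T(n)}Y^n$, the sum being over those $n$ such that the $n$-th Turing machine halts, and $T(n)$ being its running time. The coefficients of $f$ are computable. In $(\C((t)),f)$, the function $x\mapsto\partial_Y^nf(x,0)$ is defined, through iterated limits, by a formula computable from $n$. It is identically zero if and only if the $n$-th machine does not halt. So this structure is undecidable.
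\end{example}

\subsection{Real germs}

\begin{proof}[Proof of Theorem \ref{thm_B}]
We use two results on the real field with restricted analytic functions $\R_{\mathrm{an}}$: it is o-minimal, and $\R((t^\Q))$, with the functions interpreted by their Taylor series, is an elementary extension of it (\cite{DMM}, Section 2). For small $\varepsilon$, the structures $\R_\varepsilon$ are uniformly definable in $\R_{\mathrm{an}}$. So the truth value of $\varphi(\varepsilon)$ in $\R_\varepsilon$ is eventually constant as $\varepsilon\to0^+$. It is eventually true if and only if the corresponding formula holds in $\R((t^\Q))$ for every positive $\varepsilon\in\cM$.

For such $\varepsilon$, the box $[-\varepsilon,\varepsilon]^n$ is contained in $\cM^n$, where the functions are given by the series of $\cF$. Moreover, the order is definable in the language of rings. We thus obtain a sentence to which Theorem \ref{thm_A} applies, with $k=\R$ and $\Gamma=\Q$.
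\end{proof}

\subsection{Local fields of large residue characteristic}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Let $\cT_\Z$ be $\cT$ together with the axioms saying that $G$ is a $\Z$-group. The uniformiser is interpreted as the largest element of $G\cap\cM$. By Corollary \ref{cor_ake} and compactness, $\varphi$ is equivalent modulo $\cT_\Z$ to the relativisation to $C$ of some sentence $\psi$ of the language of rings. By Theorem \ref{thm_enum}, we can find such a $\psi$ by searching through proofs.

Let $K_p$ stand either for $\Q_p$ for all $p$, or for $\F_p((t))$ for all $p$. By \L o\'s's theorem, it is enough to show that every nonprincipal ultraproduct $K$ of the $K_p$ expands to a model of $\cT_\Z$ satisfying \eqref{eq_recover}. It is henselian of residue characteristic $0$, so we may choose a lift $C$ of its residue field. Let $G$ be the ultraproduct of the groups of powers of the uniformiser.

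By \eqref{eq_div} and induction, each code $\tau$ has its coefficients in $\Z[1/N][z]$ for some $N$. For $p\nmid N$, it defines a function on $\cO^m\times\cM^n$ in $K_p$. We take the ultraproduct of these functions and restrict it to $C^m\times\cM^n$. Then (T1), (T2) and \eqref{eq_recover} hold.

For (T3), let $\fq$ contain the coefficients of $\tau$, and let $c=(c_p)_p$ be a zero of $\fq$. The ideal $\fq\cap\Z[1/N][z]$ is finitely generated. So, for a set of $p$ in the ultrafilter, $c_p$ is a zero of this whole ideal, and in particular of all the coefficients of $\tau$. Hence $\tau(c,x)=0$.

The last assertion follows from the theorem of Ax \cite{Ax} that the set of ring sentences true in all but finitely many $\F_p$ is decidable.
\end{proof}

\subsection{Conclusion}

The differential equations were only used in Section \ref{sec_enum}. Once a section of $\RV$ is available, Section \ref{sec_axioms} shows that, for any finite set of computable series, the theory is decidable as soon as the residue field and the value group are decidable and the identities $\tau_\omega=0$ can be enumerated. This suggests looking at other functional equations.

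\begin{question}
Is $\C((t))$ decidable with the function $\sum_{n\geq0}X^{2^n}$, which satisfies a Mahler equation but no algebraic differential equation?
\end{question}

\section{Appendix - Singular systems of differential equations}

We prove here the three facts used in Section \ref{sec_enum}, namely Corollaries \ref{cor_linear} and \ref{cor_computable} and Proposition \ref{prop_fg}. They rest on a version for systems of a lemma of Hurwitz, which is also the starting point of \cite{DL84}. Throughout, $\kappa$ is a field of characteristic $0$ and $\theta=s\,d/ds$. For a series $y$, we write $y_k$ for its coefficient of $s^k$.

\subsection{Linear and nonlinear systems}

\begin{lem}\label{lem_indicial}
Let $L=\delta\theta-B$, where $\delta\in\kappa((s))^\times$ and $B$ is an $r\times r$ matrix over $\kappa((s))$. There are a matrix $N$ over $\kappa[s^{\pm1}][\theta]$ and nonzero polynomials $I_1,\dots,I_r$ over $\kappa$ such that, writing $I=\diag(I_1,\dots,I_r)$, the entries of $NL-I(\theta)$ lie in $s\kappa[[s]][\theta]$.

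Consequently, for every $\kappa$-algebra $R$, every $k\in\Z$ and every $y\in s^kR[[s]]^r$,
\begin{equation}\label{eq_indicial}
NLy\equiv I(k)\,y_k\,s^k\mod s^{k+1}\,.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal D=\kappa((s))[\theta]$ be the ring of differential operators. The left module $\mathcal D^r/\mathcal D^rL$ is spanned over $\kappa((s))$ by the standard row vectors $e_1,\dots,e_r$, so it has finite dimension. Hence $\ell_ie_i=N_iL$ for some nonzero $\ell_i\in\mathcal D$ and some row $N_i\in\mathcal D^r$. Multiplying on the left by a power of $s$, we may assume that $\ell_i$ lies in $\kappa[[s]][\theta]$ and has a nonzero reduction $I_i(\theta)$ modulo $s$. Now truncate the coefficients of the $N_i$ at a sufficiently high order.
\end{proof}

\begin{cor}\label{cor_linear}
Let $\kappa=\Omega$. Given $L$ as above with computable coefficients, and a computable solution $y$ of $Ly=0$, one can decide whether $y=0$.
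\end{cor}
\begin{proof}
For given $N$ and $I$, the condition of Lemma \ref{lem_indicial} involves finitely many coefficients of $L$. So we can find $N$ and $I$ by search. By \eqref{eq_indicial}, the order of a nonzero solution is an integer root of some $I_i$. It suffices to compute $y_k$ for these roots $k$.
\end{proof}

\begin{lem}\label{lem_hurwitz}
Let $\cG(Y)=h(s,Y)\,\theta Y-P(s,Y)$, with $Y=(Y_1,\dots,Y_r)$, $h\in\kappa[s,Y]$ and $P\in\kappa[s,Y]^r$. Let $\phi\in\kappa[[s]]^r$ be a solution of $\cG=0$ with $h(s,\phi)\neq0$. There is $k_0$ such that, for every $\kappa$-algebra $R$, the only solution in $R[[s]]^r$ congruent to $\phi$ modulo $s^{k_0}$ is $\phi$. Moreover, if $\kappa$ is a computable field, then $\phi$ is computable.
\end{lem}
\begin{proof}
The linearisation $L$ of $\cG$ at $\phi$ has the form required in Lemma \ref{lem_indicial}, with $\delta=h(s,\phi)$. Take $N$ and $I$ from that lemma, and $\beta\geq0$ such that $s^\beta N$ has entries in $\kappa[s][\theta]$. Let $k_0$ exceed $\beta$ and all the integer roots of the $I_i$. If $k\geq k_0$ and $\Phi\in R[[s]]^r$ is congruent to $\phi$ modulo $s^k$, then $\cG(\Phi)\equiv L(\Phi-\phi)\bmod s^{2k}$. Therefore
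\[N\cG(\Phi)\equiv I(k)\,(\Phi_k-\phi_k)\,s^k\mod s^{k+1}\,,\]
and $I(k)$ is invertible. If $\Phi$ is a solution, this gives $\Phi=\phi$ by induction on $k$. Taking $\Phi=\sum_{j<k}\phi_js^j$ instead, we compute $\phi_k$ from the previous coefficients and the finite data $\cG,N,I$.
\end{proof}

\begin{cor}\label{cor_computable}
The coefficients of a differentially algebraic series $f\in\Q[Z][[X]]$ are computable.
\end{cor}
\begin{proof}
Let $F$ be the tuple of Lemma \ref{lem_presentation}, and let $\Lambda$ be an $n$-tuple of new variables. Apply Lemma \ref{lem_hurwitz} to $\phi=F(Z,s\Lambda)$, over $\kappa=\Q(Z,\Lambda)$. The $\phi_k$ are the homogeneous components of $F$ with respect to $X$.
\end{proof}

\subsection{Finite generation at a point}

We return to the ring $\cA=\cA_e$ of Section \ref{sec_enum}. It need not be Noetherian, and $h(X,F)$ may vanish at the point of interest. The following weaker property is all we need.

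\begin{prop}\label{prop_fg}
Let $a\in(s\Omega[[s]])^n$ and $\fp=\{E\in\cA:E(a)=0\}$. The maximal ideal of $\cA_\fp$ is finitely generated.
\end{prop}
\begin{proof}
Let $\kappa$ be the residue field of $\cA_\fp$, and take new variables $v$ and $\Lambda=(\Lambda_1,\dots,\Lambda_n)$. The Taylor map
\[\cA\to\cA[\Lambda][[v]]\,,\qquad E\mapsto\sum_\alpha\frac{\partial^\alpha E}{\alpha!}\,\Lambda^\alpha v^{|\alpha|}\]
is a ring morphism. By \eqref{eq_presentation}, the image $\Phi$ of $(F_{i,0})_i$ satisfies
\begin{equation}\label{eq_line}
h(X+v\Lambda,\Phi)\,v\frac{d\Phi_i}{dv}=v\sum_j\Lambda_jP_{ij}(X+v\Lambda,\Phi)\,.
\end{equation}
Let $\phi\in\kappa(\Lambda)[[v]]^r$ be the reduction of $\Phi$ modulo $\fp$. The series $h(X,F)\in\Omega[[X]]$ is nonzero, so one of its derivatives is a unit, and does not vanish at $a$. Hence $h(a+v\Lambda,\phi)\neq0$. Let $k_0$ be given by Lemma \ref{lem_hurwitz} for $\phi$, in the variable $v$ and over the field $\kappa(\Lambda)$.

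Let $\cA'\subset\cA$ be the Noetherian subring generated over $\Omega[s^{\pm1}]$ by $X$ and the $F_{i,\alpha}$ with $|\alpha|<k_0$. Let $\kappa'\subset\kappa$ be its residue field at $\fp\cap\cA'$, and let $J$ be the ideal of $\cA_\fp$ generated by $\fp\cap\cA'$. Then $J$ is finitely generated, and $B=\cA_\fp/J$ is a nonzero $\kappa'$-algebra. We show that $B=\kappa'$, so that $J$ is the maximal ideal.

Put $R=B\otimes_{\kappa'}\kappa(\Lambda)$. There are two morphisms $\cA[\Lambda]\to R$ sending $\Lambda$ to $1\otimes\Lambda$: on $\cA$, the first factors through $B$ and the second through $\kappa$. They agree on $\cA'[\Lambda]$. So the two images of $\Phi$ are solutions of the same system \eqref{eq_line}, congruent modulo $v^{k_0}$, and the second one is $\phi$. By Lemma \ref{lem_hurwitz}, they are equal. As $B\otimes_{\kappa'}\kappa[\Lambda]$ embeds into $R$, we may compare the coefficients of $\Lambda^\alpha$, and get
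\[F_{i,\alpha}\otimes1=1\otimes F_{i,\alpha}(a)\quad\text{in }B\otimes_{\kappa'}\kappa\,.\]
Applying a $\kappa'$-linear retraction $\kappa\to\kappa'$ to the second factor, we see that the image of each $F_{i,\alpha}$ in $B$ lies in $\kappa'$. So the image of $\cA$ is contained in the field $\kappa'$, and therefore $B=\kappa'$.
\end{proof}

\end{document}
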